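\documentclass[aps,twocolumn]{revtex4-1}
\usepackage{hyperref,amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\stat}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\prf}{\smallskip\noindent\emph{Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact Vortex Crystals in Binary Superfluids with Unequal Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two rapidly rotating superfluids with an arbitrary rational mass ratio, $m_2/m_1=p_2/p_1$ in lowest terms, and minimise the Gross-Pitaevskii energy over unit cells of every size and shape. Starting from the recently constructed Fourier certificate for the triangular lattice, we prove that the outcome at weak interspecies coupling, repulsive or attractive, is decided by arithmetic. If $p_1$ and $p_2$ are L\"oschian numbers, then throughout an interval of couplings every ground state is a hexagonal crystal with $p_1+p_2$ vortices per cell, whose registry and possible twist angles we give. Otherwise the cell of any periodic ground state must grow at least as an inverse power of the coupling. We also find the limiting energy for large mass ratios at finite coupling.
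\end{abstract}

\maketitle

Two crystals placed in contact must either keep their own periods or agree on a common one. This competition shapes epitaxial films, adsorbed monolayers, and modulated magnets \cite{FvdM,Bak}. Its outcome can seldom be derived from a microscopic energy, because each candidate has to be compared with structures of arbitrarily long period, including ones with strains, domain walls, and dislocations.

In this work, we carry out that comparison for the vortex lattices of a superfluid mixture in and near the lowest Landau level (LLL). Our main result, Theorem 2, identifies the exact ground states over an interval of interspecies couplings whenever the mass ratio is a quotient of L\"oschian numbers $\mu^2+\mu\nu+\nu^2=1,3,4,7,9,\dots$ Theorem 1 shows that no other rational ratio locks into a fixed cell at weak coupling, and Theorem 3 treats large mass ratios. Examples are collected in Table~\ref{tab}.

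For equal masses, Mueller and Ho \cite{MH} obtained the LLL phase diagram assuming one vortex of each species per cell. Their diagram was extended numerically beyond the LLL in Ref.~\cite{MKB}, and proved within the same ansatz by Luo and Wei \cite{LW}. For unequal masses, the ground states have been explored numerically, both in traps \cite{Kuo} and, by Mingarelli and Barnett \cite{MB}, in periodic cells. The latter authors found snub-square, honeycomb, kagome, and herringbone lattices at several integer mass ratios. They noted that two perfect triangular lattices are commensurate only for L\"oschian quotients, and inferred the nature of the weakly coupled phases from this and from enlarging the computational cell. No finite set of cells can establish such a conclusion, and to our knowledge no ground state of a repulsive mixture has been identified without restricting the cell, even for $m_1=m_2$.

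Recently the corresponding question for a single species has been answered. Using a Fourier certificate constructed by OpenAI \cite{OAI}, Di Fratta and Slastikov \cite{DS1} and Cheng \cite{Cheng} showed that the triangular lattice \cite{Abr} minimises the LLL energy over all cells. Cheng also classified the minimisers and proved stability on each fixed cell, and Ref.~\cite{DS2} proves crystallisation of one trapped species. To couple two species we need a local stability estimate that is uniform in the cell. We also need to exclude energy gains linear in the strain, which would defeat the elastic cost at any nonzero coupling. Both are supplied below. The general strategy is in the spirit of geometric rigidity \cite{FJM} and of crystallisation proofs for particles \cite{Theil}.

When the trap balances the centrifugal force, species $j$ occupies Landau levels of spacing $2\hbar\Omega$ and has vortex density $b_j\propto m_j$. We choose lengths so that $b_1=1$ and $b_2=r=p_2/p_1$, with $p_1\le p_2$ coprime. Let $\alpha=g_{12}/\sqrt{g_1g_2}$ be the relative interspecies coupling and $\beta=1.1595\ldots$ the triangular Abrikosov ratio. We parametrise the chemical potentials by reference densities $n_j$, writing $\mu_1=\hbar\Omega+\beta g_1n_1+g_{12}n_2$ and similarly for $\mu_2$. Measure $\rho_j=|\psi_j|^2$ in units of $n_j$ and energy densities in units of $n_1n_2\sqrt{g_1g_2}$. Up to a constant, the Gross-Pitaevskii energy per area of $X=(\psi_1,\psi_2)$ is then
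\begin{equation}\label{H}
\begin{split}
H[X]={}&\sum_j\eps_j^{-1}\av{\bar\psi_j\cN_j\psi_j}+H_0[X]\\
&+\alpha\av{(\rho_1-1)(\rho_2-1)},
\end{split}
\end{equation}
where $\av{\cdot}$ is the spatial mean and
\begin{equation}
H_0=\sum_jt_j\Delta[\psi_j],\quad
\Delta[\psi]=\tfrac12\av{\rho^2-2\beta\rho+\beta}.
\end{equation}
Here $\cN_j=0,1,2,\dots$ is the Landau level operator and $t_1=1/t_2=t=n_1\sqrt{g_1}/(n_2\sqrt{g_2})$. The parameter $\eps_j=g_jn_j/(2\hbar\Omega t_j)$ is proportional to the squared ratio of magnetic length to healing length. We put $\eps=\max\eps_j$, with $\eps=0$ meaning restriction to the LLL.

A \emph{state} is a pair $X$ that is invariant, up to phases, under the magnetic translations of some lattice of periods. A \emph{cell minimiser} minimises $H$ for a given lattice and given phases. We write $e$ for the infimum of $H$ over all states, and call $X$ a \emph{ground state} if $H[X]=e$. Positive constants $c,C$ may depend on $r$ and $t$, but never on the cell.

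Our analysis of Eq.~\eqref{H} begins with one species in the LLL. We take $b=1$, since other values follow by scaling. The LLL projector $\Pi$ has a kernel of modulus $e^{-\pi|x-y|^2/2}$, and
\begin{equation}
\Pi e^{2\pi ik\cdot x}\Pi=e^{-\pi|k|^2/2}W_k,\quad W_k=e^{2\pi ik\cdot R},
\end{equation}
where $R$ is the guiding centre. The $W_k$ are magnetic translations, with $W_kW_l=e^{i\pi k\wedge l}W_{k+l}$. Write the Fourier transform of $\rho$ as $e^{-\pi|k|^2/2}A(k)$, so that $A(k)=(\psi,W_{-k}\psi)$ for square-integrable $\psi$. Moyal's identity \cite{Folland} shows that $\Xi(k,q)=A(\frac q2+k)A(\frac q2-k)$ obeys
\begin{equation}\label{dual}
\Xi(k,q)=\int e^{2\pi ik\wedge l}\,\Xi(l,q)\,d^2l .
\end{equation}
This extends to bounded $\psi$, as an identity of distributions, on approximating $\psi$ by $\Pi(1_{|x|<n}\psi)$. For periodic $\psi$, $A$ consists of point masses $A_k=\av{\bar\psi W_{-k}\psi}$. The slice $q=0$ is then the known self-duality of the structure factor $|A_k|^2$ \cite{Haldane,Cheng}.

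Let $M$ be the set of \emph{crystals}, meaning LLL functions of unit mean density with one vortex per cell of a triangular lattice, in any position, orientation, and phase. If $u\in M$ vanishes on a lattice $\Lambda\ni0$, then $W_Ku=\sigma_Ku$ for $K$ in the reciprocal lattice $\Lambda^*$, and
\begin{equation}\label{rho}
|u|^2=\sum_{K\in\Lambda^*}\sigma_Ke^{-\pi|K|^2/2}e^{2\pi iK\cdot x},
\end{equation}
where $\sigma_K=1$ on $2\Lambda^*$ and $\sigma_K=-1$ otherwise. The values of $s(k)=\sqrt3|k|^2/2$ on $\Lambda^*\setminus0$ are the L\"oschian numbers. $M$ is a compact manifold whose tangent vectors at $u$ are $iP(R)u$, with $P$ a real combination of $1$, $R_x$, $R_y$, and $|R|^2$.

We use the following result, in which $G(k)=e^{-\pi|k|^2}$ and $\cS$ is the set of positive integers congruent modulo 36 to one of 0, 1, 3, 4, 7, 9, 12, 13, 16, 19, 21, 25, 27, 28, 31. This set contains all L\"oschian numbers.

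\stat{Certificate \cite{OAI,Cheng}}\emph{There are $a_0>0$ and a real radial Schwartz function $f_\triangle$ such that $G-f_\triangle$ and $\hat f_\triangle$ vanish where $s(k)$ is L\"oschian, and both are everywhere at least $a_0e^{-17\pi s/50}\dist(s,\cS)^2$.}\medskip

This quantitative form is Proposition 4.3 of Ref.~\cite{Cheng}, deduced there from the estimates of Ref.~\cite{OAI}. Both works are preprints, and we have not rechecked those estimates. All three of our theorems rest on this input.

Put $\tilde G=G-f_\triangle+\hat f_\triangle\ge0$. Self-duality gives $\av{\rho^2}=\sum G|A_k|^2=\sum\tilde G|A_k|^2$, and evaluating this on a crystal gives $\tilde G(0)=\beta$. Hence, as in Refs.~\cite{DS1,Cheng},
\begin{equation}\label{excess}
2\Delta[\psi]=\beta(A_0-1)^2+\sum_{k\ne0}\tilde G(k)|A_k|^2 .
\end{equation}
Let $\kappa(k)=G(k)s^{-1}\prod_n\sin[\pi(s-n)/36]$, with $n$ running over the fifteen residues. Its zeros are simple and lie exactly at $s\in\cS$. The filtered density $\eta=\check\kappa*(\rho-1)$ vanishes for crystals, and $\av{\eta^2}\le C\Delta[\psi]$. We now show that $\eta$ controls the local distance from $M$.

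\stat{Lemma 1}\emph{A bounded LLL function with $\eta\equiv0$ is a crystal.}

\prf Near the origin $A$ is a unit point mass. Since the zeros of $\kappa$ are simple, $e^{2\pi is}A=A$. Thus $\Xi$ is unchanged on multiplication by $e^{2\pi i\sqrt3k\cdot q}$, and by Eq.~\eqref{dual} it is invariant under $k\to k+\sqrt3q^\perp$. If $k_1,k_2$ lie in the support of $A$ and $q=k_1+k_2$, then $s(k_1+n\sqrt3q^\perp)$ is an integer for all integers $n$. Its second difference gives $6s(q)\in\mathbb Z$. All inner products $k_1\cdot k_2$ are therefore multiples of one number, and the support lies in a lattice. So $\rho$ is periodic, $\psi$ is magnetically periodic, $|A_k|\le A_0=1$, and $\av{\rho^2}\ge\beta$.

The function $(2\pi|k|^2-1)G$ is minus its own Fourier transform, so
\begin{equation}
\sum_{k\ne0}(2\pi|k|^2-1)G|A_k|^2=1 .
\end{equation}
As $\sum_{k\ne0}G|A_k|^2\ge\beta-1>0.15$, some $q\neq0$ with $A_q\ne0$ has $2\pi|q|^2<8$, and hence $s(q)=1$.

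Suppose that $A_lA_{q-l}\ne0$, with $l=xq+y\sqrt3q^\perp$. Then $s(l)$, $s(q-l)$, and $s(l+\sqrt3q^\perp)$ are integers, and so are $x^2+3y^2$, $2x$, and $6y$. This forces $2x$ and $2y$ to be integers of equal parity. Thus $l$ belongs to the unit-area triangular lattice $\Lambda_q$ having $q$ as a shortest vector. By Eq.~\eqref{dual}, $|A_lA_{q-l}|$ is then $\Lambda_q$-periodic in $l$, and so equals $|A_q|$ on $\Lambda_q$.

Taking $l$ at $60^\circ$ from $q$, the three moduli on the first shell of $\Lambda_q$ obey $a_1=a_2a_3\neq0$. The same argument then gives $a_2=a_3a_1$ and $a_3=a_1a_2$, so all three equal 1. Equality in the Cauchy-Schwarz inequality makes $\psi$ an eigenfunction of $W_K$ for every $K\in\Lambda_q$.\done

Below, a \emph{functional} is a map $\ell[\phi]=\re(F,\phi)$ with $F$ a rapidly decreasing LLL function. The linearisation of $\eta$ at $u$ is $L\phi=2\check\kappa*\re(\bar u\phi)$. The next lemma uses the Bloch decomposition familiar from the Hessian of the crystal \cite{Nier,Cheng}.

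\stat{Lemma 2}\emph{A functional vanishing on $T_uM$ can be written as $\ell[\phi]=\int\mathcal K\,L\phi$, where the Schwartz function $\mathcal K$ depends linearly and continuously on $F$.}

\prf We may take $u$ as in Eq.~\eqref{rho}, and we need $F=2\Pi[(\check\kappa*\mathcal K)u]$. The smooth function $\tilde F(k)=(W_ku,F)$ determines $F$. With $v=2G^{1/2}\hat{\mathcal K}$, the requirement and its complex conjugate read
\begin{equation}\label{bloch}
\sum_K\sigma_Ke^{\pm i\pi K\wedge k}(\kappa v)(k+K)=
\begin{cases}\tilde F(k),\\ \overline{\tilde F(-k)}.\end{cases}
\end{equation}
Averaging any solution $v(k)$ with $\overline{v(-k)}$ makes $\mathcal K$ real. Both sides have the same quasiperiodicity in $k$. By a partition of unity it is therefore enough to solve near each point of the Brillouin zone, using finitely many $K$.

For $k\ne0$ in the zone, where $s(k)\le1/3$, use $K=0$ and a shortest $K$ at an angle in $(0,\pi/3]$ from $k$. Then $0<|K\wedge k|<1$ and $1<s(k+K)<3$. Since $2\notin\cS$, the resulting $2\times2$ system is invertible.

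Near $k=0$, the term $K=0$ solves the sum of the two equations and is absent from their difference,
\begin{equation}
\sum_K\sigma_K\sin(\pi K\wedge k)(\kappa v)(k+K)=J(k).
\end{equation}
Here $J=\ell[i\cos(2\pi k\cdot R)u]-i\ell[i\sin(2\pi k\cdot R)u]$. By hypothesis $J$, $\nabla J$, and $\nabla^2J$ vanish at $0$, so $J$ is a harmonic quadratic plus $O(|k|^3)$. For a shortest $K$, the coefficient of $v$ is a nonzero multiple of $(K\wedge k)(K\cdot k)+O(|k|^3)$. Two such leading terms span the harmonic quadratics, and their products with $k_x,k_y$ span the cubics. By Taylor's formula, suitable combinations of the two coefficients thus equal the four cubic monomials multiplied by a smooth matrix $1+O(|k|)$. Inverting this matrix expresses the cubic monomials, and hence $J$, as smooth combinations of the coefficients. Each step is linear and continuous.\done

Let $u^x\in M$ be a crystal closest to $\psi$ in $L^2$ of the disc of radius 2 about $x$, chosen compatibly with the periods of $\psi$. Call the distance $d(x)$, and put
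\begin{equation}
\delta(x)=\sup_y\,(1+|y|)^{-5}|\psi-u^x|(x+y).
\end{equation}

\stat{Lemma 3}\emph{If $\psi$ is a periodic LLL function with $|\psi|\le B$, then $\av{d^2}+\av{\delta^2}\le C_B\Delta[\psi]$.}

\prf By analyticity $M$ is embedded in $L^2$ of any disc, and its tangent vectors grow at most quadratically. Two crystals within distance $\lambda$ on a unit disc thus differ by at most $C\lambda(1+|y|)^2$ at a distance $|y|$ from it. Joining $x$ to $x+y$ by $\lceil|y|\rceil$ equal steps with endpoints $x_i$, we find
\begin{equation}\label{chain}
|u^x-u^{x+y}|\le C(1+|y|)^2\sum_id(x_i)
\end{equation}
on the discs at both ends. Let $w=(1+|y|)^{-10}$ and $I(x)=\int w(y)|\psi-u^x|^2(x+y)\,d^2y$. An LLL function is controlled at a point by its $L^2$ norm on the surrounding unit disc. Therefore $\delta^2\le CI$ and, by Eq.~\eqref{chain}, $\av I\le C\av{d^2}$.

Translate $x$ to the origin and call the disc $\mathbb D$. The difference $\phi=\psi-u^0$ is orthogonal to $T_{u^0}M$ in $L^2(\mathbb D)$. Apply Lemma 2 to $F=\Pi(1_{\mathbb D}\phi)/d$, which obeys uniform Gaussian bounds. Since $\eta=L\phi+\check\kappa*|\phi|^2$,
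\begin{equation}
d^2\le C\!\int\! w\eta^2+CI^2 .
\end{equation}
LLL functions bounded by $B$ form a normal family, so $I\to0$ uniformly as $d\to0$. Given $\lambda>0$, we thus have $CI^2\le\lambda I$ wherever $d\le d_0(\lambda)$. Wherever $d>d_0$, the same compactness and Lemma 1 bound $\int w\eta^2$ away from zero. Hence $d^2\le C_\lambda\int w\eta^2+\lambda I$ everywhere. Averaging with $\lambda$ small gives $\av{d^2}\le C\av{\eta^2}$.\done

We return to the mixture. Let $V_1=t(\rho_1-\beta)+\alpha(\rho_2-1)$, and define $V_2$ similarly.

\stat{Lemma 4}\emph{For $|\alpha|\le1/2$, every cell minimiser has $|\Pi X|\le B$, with $B$ depending only on $r$ and $t$.}

\prf With $\chi_j=(1-\Pi)\psi_j$, the Euler-Lagrange equations give $\Pi V_j\psi_j=0$ and $\cN_j\chi_j=-\eps_jV_j\psi_j$. Take $w=\exp(-\lambda\sqrt{1+|x-x_0|^2})$ with $\lambda$ small. The kernel of $[w,\Pi]$ is at most $C\lambda w$ times a Gaussian, so
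\begin{equation}
|(w\Pi\psi_j,V_j\psi_j)|\le C\lambda\!\int\! w(|X|^4+|X|^2).
\end{equation}
Likewise $\|\Pi\sqrt w\chi_j\|\le C\lambda\|\sqrt w\chi_j\|$. Integration by parts and the unit gap of $\cN_j$ then give $\re(w\chi_j,\cN_j\chi_j)\ge(1-C\lambda^2)\int w|\chi_j|^2$, so $\re(w\chi_j,V_j\psi_j)\le0$. Since $\sum_jV_j\rho_j\ge c|X|^4-C|X|^2$, adding these bounds yields $\int w|X|^4\le C$ for every $x_0$.\done

Higher Landau levels are handled by completing a square. Let $\Phi$ be a smooth state obeying a fixed bound, and let $\chi$ have the same periodicity, with $\Pi\chi=0$. The interaction density at $\Phi+\chi$ is at least its linearisation at $\Phi$ minus $C|\chi|^2$. For small $\eps$, therefore,
\begin{equation}\label{HLL}
H[\Phi+\chi]\ge H[\Phi]-4\eps\av{|\mathcal R|^2}+\av{|\chi|^2}/2\eps,
\end{equation}
where $\mathcal R_j=(1-\Pi)(\eps_j^{-1}\cN_j+V_j)\Phi_j$ is evaluated at $\Phi$. When $\eps=0$ the last two terms are absent.

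We shall also need local functions of the state. An \emph{observable} is a function $f$ of polynomially bounded LLL pairs that is smooth in each norm $\sup_y(1+|y|)^{-n}|X(y)|$, with derivatives bounded on bounded sets. Its differential is then a functional. We call $f$ \emph{invariant} if it is unchanged by the two phase rotations and by rotations about the origin. Let $\tau_x$ be the magnetic translation with $(\tau_xX)(0)=X(x)$, and let $\av f$ be the mean of $f(\tau_xX)$. For a phase-invariant vector observable $N$, the divergence $\dv N=\partial_iN^i(\tau_xX)|_{x=0}$ has zero mean in every state.

Let $\cM$ be the manifold of pairs of crystals. A smooth function on $\cM$, or on a compact submanifold, extends to an observable by composition with the nearest-point map in $L^2(\mathbb D)$ and a cutoff. This extension respects phase and rotation symmetry. From now on $\delta$ is summed over the two species, so that $\av{\delta^2}\le C_BH_0$.

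Commensurability enters through the mean $U=\av{(\rho_1-1)(\rho_2-1)}$ for crystals with vortices on $\Lambda_1$ and $\Lambda_2+a$, twisted by an angle $\theta$. By Eq.~\eqref{rho}, only common reciprocal vectors contribute. As in the theory of coincidence lattices \cite{PBR}, these exist precisely when $\sqrt re^{i\theta}=\zeta_2/\zeta_1$ with $\zeta_j$ coprime in $\mathbb E=\mathbb Z[e^{2\pi i/3}]$. Then $|\zeta_j|^2=mp_j$ for an integer $m$. This is possible if and only if every prime congruent to 2 modulo 3 occurs in $r$ to an even power. Equivalently, $p_1$ and $p_2$ are both L\"oschian, in which case $m=1$ is available.

The common vectors $K_n$ form a triangular lattice labelled by $n\in\mathbb E$, and
\begin{equation}\label{U}
\begin{split}
U&=\sum_{n\ne0}\sigma_{\zeta_1n}\sigma_{\zeta_2n}\,\nu^{m|n|^2}e^{2\pi iK_n\cdot a},\\
\nu&=e^{-\pi(p_1+p_2)/\sqrt3}<0.027 .
\end{split}
\end{equation}
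Let $\varsigma=1$ if $p_1p_2$ is odd and $\varsigma=-1$ if it is even. For L\"oschian $p_j$ and a given sign of $\alpha$, we call the pairs that minimise $\alpha U$ \emph{locked}. They form a set $\cL\subset\cM$, on which $U$ takes a value $U_*$.

\stat{Lemma 5}\emph{The locked pairs are those with $\theta=\arg(\zeta_2/\zeta_1)$, $|\zeta_j|^2=p_j$, and the following registry. If $\varsigma\alpha<0$, then $a\in\Lambda_1+\Lambda_2$ and $U_*=6\varsigma\nu+O(\nu^3)$. If $\varsigma\alpha>0$, then $a$ is the centre of a triangle of $\Lambda_1+\Lambda_2$ and $U_*=-3\varsigma\nu+O(\nu^3)$. These extrema are nondegenerate in $a$.}

\prf For $m=1$ the sign in Eq.~\eqref{U} is $1$ if $p_1p_2$ is odd and $\sigma_n$ otherwise. Rescale $a$ so that the phases on the first shell are $\pm\varphi_i=\pm e_i\cdot a$, with three unit vectors $e_i$ summing to zero. Then $U=\varsigma\nu(h+h')$, where
\begin{equation}
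h=2\sum_i\cos\varphi_i=|1+e^{i\varphi_1}+e^{-i\varphi_2}|^2-3 .
\end{equation}
The other shells have $|n|^2\ge3$, giving $|h'|<0.005$ and $\|D^2h'\|<0.02$.

At a minimum of $h+h'$ we have $h+3<0.01$. Thus $|1+e^{i\varphi_i}|<1.1$ and $\cos\varphi_i<-0.39$ for each $i$. These inequalities define convex regions, each containing one triangle centre, on which $D^2h>1$. The centre is critical by threefold symmetry, so it is the only minimum in its region. The two classes of centres are equivalent under $a\to-a$. At a maximum all $\cos\varphi_i>0.99$, and concavity gives $a=0$ in the same way. Finally, $|U|<7\nu^2$ for $m\ge2$, and $U=0$ at all remaining angles.\done

For odd $p_1p_2$ the position of the minimum also follows from Baernstein's theorem on the heat kernel \cite{Baern}. Each of the finitely many angles modulo $60^\circ$ gives one orbit $\cL_i$ of locked pairs under rigid motions and phases. A locked pair has the triangular period lattice $\Gamma=\Lambda_1\cap\Lambda_2$, of index $p_j$ in $\Lambda_j$. It also has a threefold axis. Indeed $a=c_1-c_2$ with $c_j\in\Lambda_j/\sqrt{-3}$, and $c_1=a+c_2$ is a threefold centre of both crystals.

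\begin{table}
\caption{Weak-coupling ground states. ``Shared'' means $a\in\Lambda_1+\Lambda_2$, so that the species have vortex sites in common. ``Centre'' means that $a$ is a triangle centre of $\Lambda_1+\Lambda_2$. In the starred cases symmetry keeps both vortex lattices exactly triangular.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$m_2/m_1$&Vortices per cell&$\theta$&$\alpha>0$&$\alpha<0$\\\hline
1&$1+1$&$0$&centre$^*$&shared$^*$\\
4/3&$3+4$&$30^\circ$&shared&centre\\
9/4&$4+9$&$0$&shared&centre\\
7/3&$3+7$&$\pm10.9^\circ$&centre&shared\\
3&$1+3$&$30^\circ$&centre&shared$^*$\\
4&$1+4$&$0$&shared$^*$&centre\\
7&$1+7$&$\pm19.1^\circ$&centre&shared\\
3/2, 2, 5, 6&$\ge c|\alpha|^{-1/2}$&&&
\end{tabular}
\end{ruledtabular}
\end{table}

We first consider the ratios without locked pairs, of which $m_2/m_1=2$ is the simplest.

\stat{Theorem 1}\emph{Suppose that $p_1$ or $p_2$ is not L\"oschian. For $0<|\alpha|\le c$ and $\eps\le\alpha^2$ we have $-C\alpha^2\le e\le0$. A cell minimiser with $H\le0$, and in particular a ground state, has no period shorter than $c|\alpha|^{-1/4}$. Its cell thus contains at least $c|\alpha|^{-1/2}$ vortices.}

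\prf Rational matrices are dense among real matrices of a given rational determinant. An arbitrarily small area-preserving deformation of one vortex lattice therefore makes it commensurate with the other. As the deformation tends to zero, $H_0\to0$ and the common reciprocal vectors recede to infinity. Hence $e\le0$.

On $\cM$, the observable $f=(\rho_1-1)(\rho_2-1)|_{x=0}$ is a sum of plane waves with Gaussian coefficients and wave vectors $K_1+K_2$, where $0\neq K_j\in\Lambda_j^*$. By hypothesis $|s(K_1)-s(K_2)|\ge1/p_1$, so $|K_1+K_2|\ge c/(|K_1|+|K_2|)$ at every twist angle. Termwise integration gives a smooth $N$ with $\dv N=f$ on $\cM$. After extending $N$, we have $|f-\dv N|\le C\delta$ on pairs bounded by $B$. For a cell minimiser $X$, Lemmas 3 and 4 and Eq.~\eqref{HLL} now give
\begin{equation}
H[X]\ge H_0-C|\alpha|H_0^{1/2}-C\eps,
\end{equation}
with $H_0$ evaluated at $\Pi X$. So $e\ge-C\alpha^2$, and $H[X]\le0$ implies $\av{d^2}\le C\alpha^2$ for both species.

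Let $\gamma$ be a period. If $|\gamma|<2$, replace it by a multiple of length between 2 and 4. By Eq.~\eqref{chain}, at some $x$ the closest crystals of both species differ from their own translates by $\gamma$ by at most $C|\gamma|^3|\alpha|$. Then $\gamma$ is that close to a vector of each lattice. Unless $|\gamma|^3|\alpha|\ge c$ already, it follows that $s(\gamma)$ is within $C|\gamma|^4|\alpha|$ of both $l_1$ and $l_2/r$, with $l_j$ L\"oschian. These numbers differ by at least $1/p_2$. In either case $|\gamma|^4|\alpha|\ge c$, which for small $\alpha$ also excludes $|\gamma|\le4$.\done

For the remaining ratios, which include 1, 3, and 4, the minimum over all cells is attained in the smallest possible one.

\stat{Theorem 2}\emph{Suppose that $p_1$ and $p_2$ are L\"oschian. There is $c>0$ such that ground states exist for all $0<|\alpha|\le c$ and $0\le\eps\le c|\alpha|$. Every ground state lies within $O(|\alpha|)$ of a locked pair, uniformly on the plane, and has all the translation and rotation symmetries of that pair. In particular it has a threefold axis and a hexagonal cell with $p_1$ light and $p_2$ heavy vortices. Up to rigid motions and phases there is at most one ground state for each locking angle, and}
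\begin{equation}\label{energy}
e=\alpha U_*+O(\alpha^2+\eps).
\end{equation}

The proof needs one more lemma. It says that, for a structure with a threefold axis, all energy changes linear in a deformation are boundary terms.

\stat{Lemma 6}\emph{Let $u\in\cL_i$ and let $f$ be an invariant observable. Suppose that $\av f$ vanishes at $u$ and is stationary under variations with the periodicity of $u$. Then there is an observable $N$, supported near $\cL_i$ and depending linearly and continuously on $f$, such that $f-\dv N$ and its differential vanish on $\cL_i$.}

\prf Place the threefold axis at the origin. Applying $\nabla(\nabla^2)^{-1}$ writes the periodic function $f(\tau_xu)$ as the divergence of a periodic field. Extending that field and subtracting its divergence, we may assume that $f=0$ on $\cL_i$. The functionals $\ell_x[\phi]=Df(\tau_xu)[\tau_x\phi]$ then vanish on $T=T_u\cL_i$. We call such functionals \emph{normal}.

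For $\gamma\in\Gamma$, let $S_\gamma$ be $\tau_\gamma$ with its phases adjusted to fix $u$, so that $\ell_{x+\gamma}=\ell_xS_\gamma$. It suffices to write $\ell_x=\partial_i\lambda_x^i$ with normal $\lambda^i_x$ obeying the same rule. After averaging over the rotations that fix $u$, we can then set $N^i(X)=\lambda^i_x[\tau_x^{-1}X-u]$ when $\tau_xu$ is the point of $\cL_i$ nearest to $X$, and extend by symmetry and a cutoff. Normality ensures that the motion of the nearest point does not contribute to the differential of $N$.

Take a smooth, compactly supported, threefold symmetric $\omega\ge0$ with $\sum_\gamma\omega(x-\gamma)=1$, and let $\bar\ell=\int\omega\ell_x/\int\omega$. The field $\omega(x)(\ell_x-\bar\ell)$ has zero integral, so it is the divergence of a compactly supported normal field. Summing its translates, we may replace $\ell_x$ by $\sum_\gamma\omega(x-\gamma)\bar\ell S_\gamma$. Let $D_i=S_{\gamma_i}-1$ for a basis $\gamma_1,\gamma_2$ of $\Gamma$. If
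\begin{equation}\label{split}
\bar\ell=\ell^1D_1+\ell^2D_2
\end{equation}
with $\ell^i$ normal, the sum becomes
\[
\sum_{i,\gamma}[\omega(x-\gamma+\gamma_i)-\omega(x-\gamma)]\,\ell^iS_\gamma,
\]
which is a divergence of the required kind.

Stationarity says that $\bar\ell=\re(F,\cdot)$ vanishes on periodic variations, that is, $\sum_\gamma S_\gamma F=0$. Hence $F=\sum_\gamma(1-S_\gamma)[\omega(\cdot-\gamma)F]$. Telescoping each $1-S_\gamma$ into elementary steps and applying $\Pi$ gives Eq.~\eqref{split}, with functionals that need not yet be normal.

We may still add $(\ell'D_2,-\ell'D_1)$ to $(\ell^1,\ell^2)$, for any functional $\ell'$. The space $T$ is finite dimensional and preserved by the $D_i$. This freedom therefore makes both $\ell^i$ normal, provided that $\ell^1[\phi_1]+\ell^2[\phi_2]=0$ whenever $\phi_i\in T$ and $D_2\phi_1=D_1\phi_2$.

Elements of $T$ have components $ib_jP_j(R)u_j$, where the $P_j$ are combinations of $1,R_x,R_y,|R|^2$ and $P_1-P_2$ is constant. The operator $S_\gamma$ shifts $R$ by $\gamma$. The relation $D_2\phi_1=D_1\phi_2$ forces the $|R|^2$ terms to vanish, and the linear terms $a_i\cdot R$ to obey $a_1\cdot\gamma_2=a_2\cdot\gamma_1$. Hence $\phi_i=D_i\phi$, where $\phi$ has components $ib_jP_j(R)u_j$ with symmetrically ordered polynomials $P_j$ of degree at most two and a common quadratic part. The quantity to be checked is then $\bar\ell[\phi]$. Since $\bar\ell$ is invariant under the threefold rotation, we may average $\phi$ over it. This removes the linear and traceless quadratic terms and leaves an element of $T$, on which $\bar\ell$ vanishes.\done

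\noindent\emph{Proof of Theorem 2.} Fix the sign of $\alpha$. Limits below are taken as $\alpha\to0$ and $\eps/|\alpha|\to0$.

(i) We first construct the candidates. Among LLL states with the periodicity of $u\in\cL$, the Hessian of $H_0$ at $u$ is at least $c\sum_j\av{(L\phi_j)^2}$. By Lemma 2 its kernel lies in $T_u\cM$, whose only periodic elements are the two phase rotations. We fix the phases and apply the implicit function theorem to
\begin{equation}
\Pi V_j\psi_j=0,\quad \chi_j=-\eps_j\cN_j^{-1}(1-\Pi)V_j\psi_j .
\end{equation}
This gives a locally unique critical point $u^*$ of $H$, smooth in $(\alpha,\eps_1,\eps_2)$, with $\Pi u^*-u=O(|\alpha|)$ and $(1-\Pi)u_j^*=O(\eps_j)$. By uniqueness it inherits the symmetries of $u$. Its energy $e_i$ depends only on the orbit $\cL_i$ and has the form \eqref{energy}. Let $e_*=\min_ie_i$. We must show that every cell minimiser $X$ has $H[X]\ge e_*$.

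(ii) Next we change variables so that the candidates become the locked pairs. The values at the origin of $\Pi u^*-u$ and $(1-\Pi)u^*$ are smooth functions of $u\in\cL$. Extend them to phase-covariant observables $y^\parallel$ and $y^\perp$. For an LLL state $Z$, form the fields $Y^{\parallel,\perp}(x)=y^{\parallel,\perp}(\tau_xZ)$ and set
\begin{equation}
\Phi(Z)=Z+\Pi Y^\parallel+(1-\Pi)Y^\perp .
\end{equation}
This map commutes with rigid motions and phases, and $\Phi(u)=u^*$ on $\cL$. In the supremum norm, $\Pi Y^\parallel$ has size and Lipschitz constant $O(|\alpha|)$. By contraction and Lemma 4, every cell minimiser can be written as $X=\Phi(Z)+\chi$, with $\Pi\chi=0$ and $Z$ a state bounded by $B+1$.

Subtracting energy densities at the origin defines an invariant observable $f$ with
\begin{equation}\label{fdef}
H[\Phi(Z)]-e_*=H_0[Z]+|\alpha|\av f .
\end{equation}
Here the kinetic density is that of $(1-\Pi)Y^\perp$, and is $O(\eps)$. With $\dot Y=\lim\Pi Y^\parallel/|\alpha|$ and $\pm=\operatorname{sgn}\alpha$, $f$ converges with its derivatives to the value at the origin of
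\[
\pm[(\rho_1-1)(\rho_2-1)-U_*]+2\sum_jt_j(\rho_j-\beta)\re\bar\psi_j\dot Y_j .
\]
On $\cM$ the last sum has zero mean, because $\Pi(\rho_j-\beta)\psi_j=0$ there.

At $u\in\cL_i$, $\av f$ is stationary under periodic variations and equals $(e_i-e_*)/|\alpha|$, a nonnegative number tending to zero. For each $i$, subtract this number times a nonnegative cutoff that is supported near $\cL_i$ and equals 1 in a smaller neighbourhood. Then subtract the divergence from Lemma 6. The resulting observable $\tilde f$ vanishes on $\cL$ together with its differential, and $\av{\tilde f}\le\av f$. It converges to an observable $\tilde f_0$ whose mean on a pair of crystals is $\pm(U-U_*)$, which is positive off $\cL$.

(iii) Let $\mathcal F_n(Z)$ be the average of $\tilde f_0(\tau_xZ)$ over $|x|<n$. We claim that for some $n$
\begin{equation}\label{claim}
\mathcal F_n(u)\ge c\,\dist(u,\cL)^2\quad\text{on }\cM .
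\end{equation}
Otherwise there are $u_n\in\cM$ with $\mathcal F_n(u_n)<\dist(u_n,\cL)^2/n$. Along a subsequence, the distribution of $\tau_xu_n$ over $|x|<n$ converges, modulo phases, to a translation-invariant probability measure with $\int\tilde f_0\le0$. By invariance this integral equals $\int\pm(U-U_*)$, so the measure is supported on $\cL$.

Thus $u_n$ is a locked pair whose second crystal has been rotated by an angle $\vartheta\to0$ and shifted by some $a$. Seen from $x$, the shift is $a(x)=a+(e^{i\vartheta}-1)x$. These shifts fill a disc of radius about $n|\vartheta|$, and most of them approach the discrete set of optimal registries. Hence $n\vartheta\to0$, and we can choose the locked pair so that $a\to0$. Taylor expansion gives, uniformly in $|x|<n$,
\[
\tilde f_0(\tau_xu_n)=Q_x(a(x),\vartheta)+o(|a(x)|^2+\vartheta^2),
\]
where $Q_x$ is a quadratic form with periodic coefficients. The cell mean of $Q_x(\cdot,0)$ is half the Hessian of $\pm U$, which is positive definite by Lemma 5. For large $n$, therefore,
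\[
\mathcal F_n(u_n)\ge c(|a|^2+n^2\vartheta^2)-C|\vartheta|(|a|+n|\vartheta|).
\]
This is at least $c'\dist(u_n,\cL)^2$, a contradiction.

(iv) Fix this $n$, and let $\mathcal F$ be the same average of $\tilde f$. Both $\mathcal F$ and $\mathcal F_n$ vanish to second order on $\cL$, and their second derivatives are close. So $\mathcal F$ also obeys Eq.~\eqref{claim}, with $c$ halved.

For the state $Z$, let $u$ be the closest pair of crystals at the point considered, and put $\delta_\cL=\dist(u,\cL)$. The differential of $\mathcal F$ at $u$ is $O(\delta_\cL)$, so
\begin{equation}
\mathcal F\ge c\delta_\cL^2-C\delta_\cL\delta-C\delta^2\ge c'\delta_\cL^2-C'\delta^2 .
\end{equation}
The force $\mathcal R$ of $\Phi(Z)$ is an observable of $\tau_xZ$ with uniformly bounded derivatives. It vanishes on $\cL$ because $u^*$ is critical, so $|\mathcal R|\le C(\delta+\delta_\cL)$. Since $\av{\mathcal F}=\av{\tilde f}$, Eqs.~\eqref{HLL} and \eqref{fdef} and Lemma 3 give
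\begin{equation}
\begin{split}
H[X]-e_*\ge{}&(c-C|\alpha|)\av{\delta^2}\\
&+(c|\alpha|-C\eps)\av{\delta_\cL^2}+\av{|\chi|^2}/2\eps .
\end{split}
\end{equation}
All coefficients are positive when $|\alpha|$ and $\eps/|\alpha|$ are small. Thus $e=e_*$, and equality requires $Z\in\cL$ and $\chi=0$, that is, $X=u^*$ for a locked pair $u$.\done

Several exact geometries follow. For an integer L\"oschian ratio there is one light vortex per cell, so the light lattice is exactly triangular throughout the interval. A simple vortex on a rotation axis cannot move, which gives the starred entries of Table~\ref{tab}. At $r=1$ this proves that the interlaced triangular phase of Ref.~\cite{MH} is the ground state at weak repulsion, with no assumption on the cell.

At $r=3$, repulsion places each light vortex at the centre of a triangle of heavy ones. At $r=4$ it instead places each light vortex exactly on a heavy one, and it is attraction that separates them. The reversal occurs for every even $p_1p_2$ and comes from the signs $\sigma_K$ in Eq.~\eqref{rho}. At $r=7$ the two twist angles are inequivalent mirror images, so the ground state is chiral.

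Finally we turn to large mass ratios, where Ref.~\cite{MB} anticipated that the light lattice stays triangular at all miscible couplings. Here we work in the LLL, fix $\av{\rho_1}=\av{\rho_2}=1$, and let $e$ be the infimum under these constraints. Constants now depend only on $\alpha$ and $t$.

\stat{Theorem 3}\emph{Let $|\alpha|<1$ and $|\alpha|t\le1$. As $r\to\infty$,
\begin{equation}\label{large}
e=-\alpha^2t\,\frac{\beta-1}{2\beta}+O(r^{-1/2}),
\end{equation}
and every state with $H\le1$ has $0\le\av{\rho_1^2}-\beta\le C(H-e+r^{-1/2})$.}

\prf The bound $H\le1$ controls both $\av{\rho_j^2}$. Let $c_j(k)$ be the Fourier coefficients of $\rho_j-1$. By self-duality, the light species obeys $\sum G^{1/2}|A_k|^2=2\sum G^2|A_k|^2\le2\av{\rho_1^2}$. Wave vectors with $|k|>r^{1/4}$ therefore contribute $O(e^{-\pi\sqrt r/4})$ to the coupling term. Since $\tilde G/G=\beta+O(|k|^2)$, the rescaled Eq.~\eqref{excess} gives
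\begin{equation}
2\Delta[\psi_2]\ge(\beta-Cr^{-1/2})\sum_{|k|\le r^{1/4}}|c_2(k)|^2 .
\end{equation}
Minimising over these $c_2(k)$ and using $\sum|c_1|^2=2\Delta[\psi_1]+\beta-1$, we obtain
\[
H\ge t\Bigl(1-\frac{\alpha^2}\beta\Bigr)\Delta[\psi_1]-\alpha^2t\frac{\beta-1}{2\beta}-Cr^{-1/2}.
\]

For the upper bound, take $\psi_1$ to be a crystal and let $\varrho=1-\alpha t(\rho_1-1)/\beta$. This is positive, because Eq.~\eqref{rho} gives $|\rho_1-1|<1.01$. Following Ref.~\cite{ABN}, take $\psi_2\propto\Pi(\sqrt\varrho\,u_2)$, where $u_2$ is a heavy crystal deformed arbitrarily slightly to be commensurate with $\psi_1$. Both the kernel of $\Pi$ and the cell of $u_2$ have width $O(r^{-1/2})$. To that accuracy $\psi_2=\sqrt\varrho\,u_2$ and the means factorise, which yields Eq.~\eqref{large}. The two bounds together give the last assertion.\done

The light species thus attains the triangular Abrikosov ratio in the limit. If its density stays bounded, Lemma 3 shows that it is locally triangular outside a vanishing fraction of the plane. For the balanced mixture $t=1$ this covers all $|\alpha|<1$.

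In conclusion, we have decided which rational mass ratios lock at weak coupling, for either sign of the interaction, and have identified the resulting ground states among periodic configurations of arbitrary cell. Three limitations should be noted. Our constants come partly from compactness, so the width of the locked interval is not explicit, and the smallness of $\nu$ suggests that it shrinks quickly with $p_1+p_2$. The optimality of the snub-square, honeycomb, kagome, and herringbone states at intermediate coupling still rests on the numerical evidence of Ref.~\cite{MB}. Lastly, Theorem 1 excludes every fixed cell as $\alpha\to0$, but leaves open whether the optimum at a given small $\alpha$ is a long-period crystal or a vortex quasicrystal.

\end{document}
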